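\documentclass[reqno,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{{\rm X}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\Z}{{\rm Z}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\h}{{\sf h}}
\newcommand{\F}{{\sf F}}
\newcommand{\T}{{\sf T}}
\newcommand{\Rb}{{\sf R}}
\newcommand{\rb}{{\sf r}}
\newcommand{\D}{{\rm D}}
\newcommand{\CD}{{\sf CD}}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\lip}{{\rm lip}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\Def}{{\rm Def}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\O}{{\sf O}}
\renewcommand{\d}{{\mathrm d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
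\newtheorem{assumption}[theorem]{Assumption}

\title{From volume cone to metric cone via the heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of De Philippis and Gigli that `volume cone implies metric cone' on $\RCD^*(0,N)$ spaces. The law of cosines is read off from the short-time behaviour of the heat kernel, with no use of Hessians, flows of vector fields or Sobolev calculus on the cone.
\end{abstract}

\tableofcontents

\section{Introduction}

Cheeger and Colding \cite{CC} showed that if a ball in a manifold with non-negative Ricci curvature almost achieves equality in the Bishop--Gromov inequality, then it is close to a ball centred at the tip of a metric cone. On limits of such manifolds this becomes an exact rigidity statement, which is the reason why non-collapsed limits have conical blow-ups.

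The Bishop--Gromov inequality remains true under the synthetic curvature-dimension conditions of Lott--Villani \cite{LV}, Sturm \cite{Sturm} and Bacher--Sturm \cite{BS}. The rigidity does not, as any non-Euclidean norm on $\R^N$ shows. Such examples are excluded from the class of $\RCD^*(K,N)$ spaces \cite{AGS,Gigli12,EKS}, where the heat flow is required to be linear. In this class Gigli proved the splitting theorem \cite{Gigli13}, Ketterer characterised the cones \cite{Ket}, and De Philippis and Gigli \cite{DPG} obtained the following result. Our purpose is to prove it by simpler means.

\begin{theorem}\label{thm:main}
Let $N\in[1,\infty)$ and let $(\X,\sfd,\mm)$ be an $\RCD^*(0,N)$ space with full support. Suppose that $\O\in\X$ and $\Rb>\rb>0$ satisfy
\begin{equation}\label{eq:hyp}
\mm(B_\Rb(\O))=\Big(\frac\Rb\rb\Big)^N\mm(B_\rb(\O)).
\end{equation}
Put $c:=N\Rb^{-N}\mm(B_\Rb(\O))$ and $\Z:=\{x:\sfd(x,\O)=\Rb/2\}$. Then one, and only one, of the following cases occurs.
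\begin{itemize}
\item[1)] $\Z$ is a single point. The function $\sfd(\cdot,\O)$ is an isometry of $\X$ onto $[0,{\rm diam}(\X)]$, or onto $[0,\infty)$ if $\X$ is unbounded. It carries $\mm|_{B_\Rb(\O)}$ to the measure $c\,s^{N-1}\d s$ on $[0,\Rb)$.
\item[2)] $\Z$ has two points. Then $N=1$ and $\X$ is isometric to a closed interval of $\R$, possibly unbounded, or to a circle. There is a bijective local isometry $B_\Rb(\O)\to(-\Rb,\Rb)$ which carries $\O$ to $0$ and $\mm$ to $\frac c2|s|^{N-1}\d s$, and which preserves all distances in $\bar B_{\Rb/2}(\O)$.
\item[3)] $\Z$ has at least three points. Then $N\geq2$. Let $\sfd_\Z$ be $2/\Rb$ times the length distance induced on $\Z$. There is a probability measure $\mm_\Z$ for which $(\Z,\sfd_\Z,\mm_\Z)$ is an $\RCD^*(N-2,N-1)$ space of diameter at most $\pi$, and the following holds. If $\Y$ is the cone over $\Z$, with tip $\O_\Y$ and measure $c\,s^{N-1}\d s\otimes\mm_\Z$, there is a measure preserving bijective local isometry $B_\Rb(\O)\to B_\Rb(\O_\Y)$ which carries $\O$ to $\O_\Y$ and preserves all distances in $\bar B_{\Rb/2}(\O)$.
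\end{itemize}
\end{theorem}

Two comments on the statement. The factor $\Rb^{-N}$ in $c$, which is missing in the arXiv version of \cite{DPG}, is needed for the total masses to agree. Also, nothing is lost by taking $N\geq1$: a geodesic space obeying Bishop--Gromov with an exponent below $1$ is a point, and then \eqref{eq:hyp} fails.

\bigskip

The earlier proofs known to us all study the function ${\rm b}=\frac12\sfd^2(\cdot,\O)$. One shows that $\Delta{\rm b}=N$, uses Bochner's inequality to see that the Hessian of ${\rm b}$ is the identity, and must then turn this almost everywhere information into a statement about distances. In \cite{DPG} this is done by following the effect of the gradient flow of ${\rm b}$ on the measure, on the Dirichlet energy and on vector fields, and then comparing the Sobolev spaces of $\X$ and $\Y$. Flows are also the main tool of Han \cite{Han} and of Gigli--Marconi \cite{GM}. The most direct route we are aware of is the one taken, for related domains, by Gigli--Violo \cite[Appendix A]{GV} and by Chen \cite{Chen}. It integrates the Hessian along geodesics by means of the second order differentiation formula of Gigli--Tamanini \cite{GT}, which is itself a deep theorem. A passage from weak Hessian bounds to every geodesic is the subject of the recent preprint \cite{OAI}.

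The argument below never differentiates ${\rm b}$. Write $|x|:=\sfd(x,\O)$ and $g_t(x):=t^{-N/2}e^{-|x|^2/4t}$, and let $p_t$ be the heat kernel. In Euclidean space, completing a square gives
\begin{equation}\label{eq:bridge}
g_\eps(x)\,p_{\lambda(1-\lambda)\eps}(\lambda x,z)=g_{\lambda\eps}(z)\,p_{(1-\lambda)\eps}(x,z),\qquad \eps>0,\ \lambda\in(0,1).
\end{equation}
Both sides make sense on $\X$, if $\lambda x$ denotes a point at fraction $\lambda$ of a geodesic from $\O$ to $x$. The proof has three steps.
\begin{itemize}
\item[-] On any $\RCD^*(0,N)$ space, the failure of \eqref{eq:bridge} is bounded by $\int g_{\lambda\eps}\,\d\mm-\int g_\eps\,\d\mm$ (Proposition \ref{prop:deficit}).
\item[-] Under \eqref{eq:hyp} this difference is at most of order $e^{-\Rb^2/4\eps}$. Wherever one side of \eqref{eq:bridge} is much larger than that, we can take logarithms and let $\eps\downarrow0$. What comes out is the law of cosines at $\O$ (Proposition \ref{prop:cos}).
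\item[-] The cone is then assembled by elementary metric geometry.
\end{itemize}
The second step holds at every point and includes the uniqueness of geodesics from $\O$. So there are no exceptional sets, no representatives to choose and no localisation of analytic estimates. The only differential calculus is one computation, in Proposition \ref{prop:harnack}. The results we quote all predate \cite{DPG}.

Several ingredients come from elsewhere. Proposition \ref{prop:harnack} and the interpolation which proves it are due, on manifolds, to F.-Y. Wang \cite[Theorem 1.1(6)]{Wang}. The comparison of the heat kernel with $g_t$ goes back to Cheeger--Yau \cite{CY}, and $\int g_t\,\d\mm$ is the monotone quantity used by Jiang--Naber \cite{JN}. Recovering distances from heat kernels is Varadhan's idea \cite{Var}; for a recent use on $\RCD$ spaces see \cite{HL}. From \cite{DPG} we borrow the argument of Lemma \ref{le:equi} and its use in the one-dimensional cases, as well as the final step, where the curvature bound on $\Z$ is obtained from a blow-up and Ketterer's theorem. What we have not found in the literature is Proposition \ref{prop:deficit} and the way it yields the law of cosines.

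\section{Preliminaries}

For the definition of $\RCD^*$ spaces and their first order calculus we refer to \cite{AGS,Gigli12,EKS}. This section lists the facts that will be used. Here $(\X,\sfd,\mm)$ is any $\RCD^*(0,N)$ space with full support and $N\in[1,\infty)$. Geodesics are always minimising.

\paragraph{Volumes.} The space $\X$ is proper and geodesic. A \emph{$\lambda$-point} from $x_0$ to $x_1$ is a point $y$ with $\sfd(x_0,y)=\lambda\sfd(x_0,x_1)$ and $\sfd(y,x_1)=(1-\lambda)\sfd(x_0,x_1)$. Let $A_0,A_1$ be non-empty compact sets and let $A_\lambda$ be the set of $\lambda$-points from a point of $A_0$ to a point of $A_1$. The Brunn--Minkowski inequality reads
\begin{equation}\label{eq:BM}
\mm(A_\lambda)^{1/N}\geq(1-\lambda)\,\mm(A_0)^{1/N}+\lambda\,\mm(A_1)^{1/N},
\end{equation}
see \cite[Proposition 2.1]{Sturm}; for null sets, pass to closed neighbourhoods and shrink them. The Bishop--Gromov inequality \cite[Theorem 2.3]{Sturm} says that $s^{-N}\mm(B_s(x))$ is non-increasing in $s$.

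\paragraph{Gradients.} We write $|\D f|$ for the minimal weak upper gradient and $\lip(f)(x):=\limsup_{y\to x}|f(y)-f(x)|/\sfd(x,y)$. A continuous $f\in W^{1,2}(\X)$ with $|\D f|\leq L$ $\mm$-a.e.\ is $L$-Lipschitz \cite{AGS}. It follows that, for $f$ Lipschitz and $G$ continuous,
\begin{equation}\label{eq:lip}
|\D f|^2\leq G\quad\mm\text{-a.e.}\qquad\Longrightarrow\qquad\lip(f)^2\leq G\quad\text{everywhere}.
\end{equation}
Indeed, if $G\leq L^2$ on $B_\rho(x)$ with $L>0$, then $\min\{|f-f(x)|,\,L(\rho-\sfd(\cdot,x))^+\}$ is $L$-Lipschitz and equals $|f-f(x)|$ near $x$.

\paragraph{Heat flow.} The semigroup $\h_t=e^{t\Delta}$ has a continuous symmetric kernel $p_t(x,z)$ of mass one in each variable. By $\h_tf(x)$ we always mean $\int p_t(x,z)f(z)\,\d\mm(z)$. By \cite[Theorem 1.1]{JLZ}, for every $\delta\in(0,1)$ there is $C_\delta>0$ such that, for all $t>0$ and $x,z\in\X$,
\begin{equation}\label{eq:gauss}
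C_\delta^{-1}\,e^{-\frac{\sfd^2(x,z)}{(4-\delta)t}}\leq\mm(B_{\sqrt t}(x))\,p_t(x,z)\leq C_\delta\,e^{-\frac{\sfd^2(x,z)}{(4+\delta)t}}.
\end{equation}
In particular $\h_t$ maps $L^2(\X)$ continuously into $C(\X)$, endowed with locally uniform convergence. By Bishop--Gromov, $t\log\mm(B_{\sqrt t}(x))\to0$ locally uniformly as $t\downarrow0$, so \eqref{eq:gauss} also gives Varadhan's formula:
\begin{equation}\label{eq:var}
\lim_{t\downarrow0}\,-4t\log p_t(x,z)=\sfd^2(x,z),\qquad\text{locally uniformly in }(x,z).
\end{equation}
We also need two estimates from \cite[Theorems 3 and 4]{EKS}:
\begin{align}
\int\sfd^2(x,z)\,p_t(y,z)\,\d\mm(z)&\leq\sfd^2(x,y)+2Nt,&&\forall x,y\in\X,\label{eq:moment}\\
|\D\h_tf|^2+\frac{2t}N(\Delta\h_tf)^2&\leq\h_t(|\D f|^2)\quad\mm\text{-a.e.},&&\forall f\in W^{1,2}(\X).\label{eq:BL}
\end{align}
The first is the Wasserstein bound $W_2^2(\h_t\mu,\h_s\nu)\leq W_2^2(\mu,\nu)+2N(\sqrt t-\sqrt s)^2$ for two Dirac masses, in the limit $s\downarrow0$. The second is the Bakry--Ledoux gradient estimate.

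\paragraph{Optimal maps.} An optimal plan for the quadratic cost between probability measures with finite second moments is induced by a map, provided the first measure is absolutely continuous \cite{GRS}. We use this only through the next lemma.

\begin{lemma}\label{le:equi}
If $\sfd(\cdot,q)=\sfd(\cdot,q')$ on a non-empty open set, then $q=q'$.
\end{lemma}
\begin{proof}
Let $\mu$ be the normalised restriction of $\mm$ to a ball inside that set and let $\nu:=\frac12(\delta_q+\delta_{q'})$. All plans from $\mu$ to $\nu$ have the same cost. Hence $\mu\otimes\nu$ is optimal, and it is induced by a map only if $q=q'$.
\end{proof}

\paragraph{Cones.} Let $(\Z,\sfd_\Z)$ be a compact metric space of diameter at most $\pi$, with a finite measure $\mm_\Z$ of full support. The cone $\Y$ over it is $\Z\times[0,\infty)$, with $\Z\times\{0\}$ collapsed to the tip $\O_\Y$, equipped with
\[
\sfd_\Y^2\big((\xi,s),(\eta,t)\big):=s^2+t^2-2st\cos\sfd_\Z(\xi,\eta),\qquad\mm_\Y:=c\,s^{N-1}\d s\otimes\mm_\Z,
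\]
where $c>0$. If $\Y$ is geodesic, then any two points of $\Z$ at distance less than $\pi$ are joined by a geodesic of $\Z$ \cite[Theorem 3.6.17]{BBI}. If $\Y$ is $\RCD^*(0,N)$ and $\Z$ has more than two points, then $N\geq2$ and $\Z$ is $\RCD^*(N-2,N-1)$ by Ketterer's theorem \cite[Theorem 1.2]{Ket}. Finally, the $\RCD^*(0,N)$ condition is preserved by rescaling the distance and the measure, and by pointed measured Gromov--Hausdorff limits \cite{LV,EKS,GMS}.

\section{Main}

We fix once and for all the following setting.

\begin{assumption}\label{ass}
$(\X,\sfd,\mm)$ is an $\RCD^*(0,N)$ space with full support, $N\in[1,\infty)$, and \eqref{eq:hyp} holds for the point $\O$ and the radii $\Rb>\rb>0$.
\end{assumption}

Balls with no indicated centre are centred at $\O$. We put
\[
|x|:=\sfd(x,\O),\qquad\qquad\la x,z\ra:=\tfrac12\big(|x|^2+|z|^2-\sfd^2(x,z)\big),
\]
so that $|\la x,z\ra|\leq|x||z|$ by the triangle inequality. The identity \eqref{eq:hyp} is not used before Lemma \ref{le:vol}.

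\subsection{Heat flow: a log-Harnack inequality}

We start with Wang's inequality, in a form which is an equality on Euclidean space.

\begin{proposition}\label{prop:harnack}
For all $x,y\in\X$, $s>0$ and $\lambda\in(0,1)$,
\begin{equation}\label{eq:harnack}
\int p_{\lambda s}(y,z)\log\frac{p_{\lambda s}(y,z)}{p_s(x,z)}\,\d\mm(z)\leq\frac{\sfd^2(x,y)}{4s}+\frac N2(\lambda-1-\log\lambda).
\end{equation}
\end{proposition}
\begin{proof}
Call $M$ the right hand side. It is enough to show that
\begin{equation}\label{eq:dual}
\h_{\lambda s}f(y)\leq\log\h_s(e^f)(x)+M
\end{equation}
for every Lipschitz $f$ with compact support. Indeed, \eqref{eq:dual} then extends to $C_c(\X)$ by uniform approximation. The function $f:=\log(p_{\lambda s}(y,\cdot)/p_s(x,\cdot))$ grows at most quadratically by \eqref{eq:gauss}, and $\h_s(e^f)(x)=1$. Apply \eqref{eq:dual} to $\chi_nf$, with continuous cut-offs $0\leq\chi_n\uparrow1$. Since $e^{\chi_nf}\leq1+e^f$, dominated convergence gives \eqref{eq:harnack}.

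So let $f$ be Lipschitz with compact support, and for $\sigma\in[0,s]$ put
\[
\varphi(\sigma):=\sigma-(1-\lambda)\frac{\sigma^2}s,\qquad v_\sigma:=\log\h_{s-\sigma}(e^f),\qquad w_\sigma:=\h_{\varphi(\sigma)}v_\sigma.
\]
Then $\varphi>0$ on $(0,s]$, $w_0=\log\h_s(e^f)$ and $w_s=\h_{\lambda s}f$.

We first record the regularity of these functions. The function $\h_{s-\sigma}(e^f)=1+\h_{s-\sigma}(e^f-1)$ takes values in a fixed compact subset of $(0,\infty)$. By \eqref{eq:BL}, $v_\sigma$ and $w_\sigma$ belong to $W^{1,2}(\X)$ and are Lipschitz uniformly in $\sigma$. By \eqref{eq:moment} we have $|\h_tu-u|\leq\Lip(u)\sqrt{2Nt}$ for Lipschitz $u$, so $w$ is continuous on $[0,s]\times\X$. On $(0,s)$ the curve $\sigma\mapsto v_\sigma$ is $C^1$ in $L^2(\X)$, and the chain rule gives $v_\sigma\in D(\Delta)$ and $\partial_\sigma v=-\Delta v-|\D v|^2$. Writing $w_\sigma=\h_\delta(\h_{\varphi(\sigma)-\delta}v_\sigma)$, locally in $\sigma$ and with $\delta>0$ small, we see that $\sigma\mapsto w_\sigma$ is $C^1$ on $(0,s)$ with values in $C(\X)$.

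Now differentiate and use \eqref{eq:BL}. For each $\sigma\in(0,s)$ we have, $\mm$-a.e.,
\[
\begin{split}
\partial_\sigma w&=(\varphi'-1)\Delta w-\h_\varphi(|\D v|^2)\\
&\leq(\varphi'-1)\Delta w-\frac{2\varphi}N(\Delta w)^2-|\D w|^2\leq\kappa-|\D w|^2,\qquad\text{where }\ \kappa:=\frac{N(1-\varphi')^2}{8\varphi}.
\end{split}
\]
By \eqref{eq:lip}, the inequality $\partial_\sigma w+\lip(w_\sigma)^2\leq\kappa(\sigma)$ holds at every point. Let $\gamma:[0,s]\to\X$ be a constant speed geodesic from $x$ to $y$. The function $\sigma\mapsto w_\sigma(\gamma_\sigma)$ is continuous on $[0,s]$ and locally Lipschitz on $(0,s)$, and for a.e.\ $\sigma$
\[
\frac{\d}{\d\sigma}w_\sigma(\gamma_\sigma)\leq\kappa(\sigma)-\lip(w_\sigma)^2(\gamma_\sigma)+\lip(w_\sigma)(\gamma_\sigma)\frac{\sfd(x,y)}s\leq\kappa(\sigma)+\frac{\sfd^2(x,y)}{4s^2}.
\]
Integrating gives \eqref{eq:dual}, because the substitution $a=(1-\lambda)\sigma/s$ yields
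\[
\int_0^s\kappa\,\d\sigma=\frac N2\int_0^{1-\lambda}\frac a{1-a}\,\d a=\frac N2(\lambda-1-\log\lambda).\qedhere
\]
\end{proof}

\subsection{Heat flow: the deficit of the Gaussian volume}

For $t>0$ let
\[
g_t(x):=t^{-N/2}e^{-|x|^2/4t},\qquad\qquad\Theta(t):=\int g_t\,\d\mm,
\]
which is finite by Bishop--Gromov. Fix $\lambda\in(0,1)$ and, for $\eps>0$, define
\[
\Def_\eps:=\h_{(1-\lambda)\eps}\,g_{\lambda\eps}-g_\eps.
\]
The heat flow preserves mass, so
\begin{equation}\label{eq:mass}
\int\Def_\eps\,\d\mm=\Theta(\lambda\eps)-\Theta(\eps).
\end{equation}
The next estimate is the core of the proof.

\begin{proposition}\label{prop:deficit}
Let $x\in\X$, let $y$ be any $\lambda$-point from $\O$ to $x$, and put
\begin{equation}\label{eq:UV}
U(z):=g_\eps(x)\,p_{\lambda(1-\lambda)\eps}(y,z),\qquad\qquad V(z):=g_{\lambda\eps}(z)\,p_{(1-\lambda)\eps}(x,z).
\end{equation}
Then
\begin{equation}\label{eq:deficit}
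\int\big(\sqrt U-\sqrt V\big)^2\,\d\mm\leq\Def_\eps(x).
\end{equation}
\end{proposition}
\begin{proof}
Put $s:=(1-\lambda)\eps$ and $P:=p_{\lambda s}(y,\cdot)$. Recall that $\sfd(x,y)=(1-\lambda)|x|$ and $|y|=\lambda|x|$. By \eqref{eq:harnack} and \eqref{eq:moment} respectively,
\begin{align*}
\int P\log\frac P{p_s(x,\cdot)}\,\d\mm&\leq\frac{(1-\lambda)|x|^2}{4\eps}+\frac N2(\lambda-1-\log\lambda),\\
-\int P\log g_{\lambda\eps}\,\d\mm&\leq\frac{\lambda|x|^2}{4\eps}+\frac N2\big(1-\lambda+\log(\lambda\eps)\big).
\end{align*}
The right hand sides add up to $-\log g_\eps(x)$. This says exactly that $\int U\log(U/V)\,\d\mm\leq0$. From $\log a\geq2(1-a^{-1/2})$ we get
\[
\big(\sqrt U-\sqrt V\big)^2\leq U\log(U/V)+V-U.
\]
To conclude, integrate and observe that $\int V\,\d\mm-\int U\,\d\mm=\Def_\eps(x)$.
\end{proof}

We now bring in the volume assumption.

\begin{lemma}\label{le:vol}
We have $\mm(B_s)=(s/\Rb)^N\mm(B_\Rb)$ for all $s\in(0,\Rb]$. Moreover, as $\eps\downarrow0$,
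\begin{equation}\label{eq:small}
\Theta(\lambda\eps)-\Theta(\eps)\leq e^{-\frac{\Rb^2+o(1)}{4\eps}}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\tau:=\rb/\Rb$. Apply \eqref{eq:BM} with parameter $\tau$ to $\{\O\}$ and to compact subsets of $B_\Rb\setminus B_\rb$. Using \eqref{eq:hyp} we get
\[
\mm(B_\rb)-\mm(B_{\tau\rb})\geq\tau^N\big(\mm(B_\Rb)-\mm(B_\rb)\big)=\mm(B_\rb)-\tau^N\mm(B_\rb).
\]
Together with Bishop--Gromov, this shows that \eqref{eq:hyp} also holds for the radii $\rb>\tau\rb$. By iteration, the monotone function $s^{-N}\mm(B_s)$ takes the same value $\omega$ at all the points $\tau^k\Rb$, $k\geq0$. Hence it equals $\omega$ on $(0,\Rb]$, and it is at most $\omega$ everywhere.

By the layer cake formula, $\Theta(t)=t^{-N/2}\int_0^\infty\mm(B_{2\sqrt{ta}})\,e^{-a}\,\d a$. Therefore
\[
2^N\omega\int_0^{\Rb^2/4t}a^{N/2}e^{-a}\,\d a\leq\Theta(t)\leq2^N\omega\int_0^\infty a^{N/2}e^{-a}\,\d a,\qquad\forall t>0,
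\]
so that $\Theta(\lambda\eps)-\Theta(\eps)\leq2^N\omega\int_{\Rb^2/4\eps}^\infty a^{N/2}e^{-a}\,\d a$. This gives \eqref{eq:small}.
\end{proof}

\subsection{From the heat kernel to the law of cosines}

\begin{proposition}\label{prop:cos}
For every $x\in\X$ and $\lambda\in(0,1)$ there is a $\lambda$-point $y$ from $\O$ to $x$ such that
\begin{equation}\label{eq:min}
\min\Big\{|x|^2+\frac{\sfd^2(y,z)}{\lambda(1-\lambda)}\,,\ \Rb^2\Big\}=\min\Big\{\frac{|z|^2}\lambda+\frac{\sfd^2(x,z)}{1-\lambda}\,,\ \Rb^2\Big\},\qquad\forall z\in\X.
\end{equation}
\end{proposition}
\begin{proof}
Choose $x_\eps\in B_\eps(x)$ at which $\Def_\eps$ does not exceed its mean over $B_\eps(x)$, and let $y_\eps$ be a $\lambda$-point from $\O$ to $x_\eps$. We let $\eps\downarrow0$ along a sequence for which $y_\eps$ converges. The limit $y$ is a $\lambda$-point from $\O$ to $x$. Let $U_\eps,V_\eps$ be the functions \eqref{eq:UV} associated with $x_\eps,y_\eps$.

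Given $z\in\X$, choose $z_\eps\in B_\eps(z)$ at which $(\sqrt{U_\eps}-\sqrt{V_\eps})^2$ does not exceed its mean over $B_\eps(z)$. By \eqref{eq:deficit}, which also shows that $\Def_\eps\geq0$, and by \eqref{eq:mass} and \eqref{eq:small},
\begin{equation}\label{eq:close}
\Big(\sqrt{U_\eps(z_\eps)}-\sqrt{V_\eps(z_\eps)}\Big)^2\leq\frac{\Theta(\lambda\eps)-\Theta(\eps)}{\mm(B_\eps(x))\,\mm(B_\eps(z))}\leq e^{-\frac{\Rb^2+o(1)}{4\eps}}.
\end{equation}
In the last step we used that the denominator is at least a constant times $\eps^{2N}$, by Bishop--Gromov.

Let $\alpha$ and $\beta$ be the first entries of the left and right minima in \eqref{eq:min}. Varadhan's formula \eqref{eq:var} gives
\[
U_\eps(z_\eps)=e^{-\frac{\alpha+o(1)}{4\eps}},\qquad\qquad V_\eps(z_\eps)=e^{-\frac{\beta+o(1)}{4\eps}}.
\]
If $\alpha\neq\beta$, the left hand side of \eqref{eq:close} is $e^{-(\min\{\alpha,\beta\}+o(1))/4\eps}$, and so $\min\{\alpha,\beta\}\geq\Rb^2$. Thus either $\alpha=\beta$ or both are at least $\Rb^2$, which is \eqref{eq:min}.
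\end{proof}

\begin{corollary}\label{cor:cos}
For $x\in B_\Rb$ and $\lambda\in[0,1]$ there is only one $\lambda$-point from $\O$ to $x$, which we denote by $\lambda x$. For $z\in\X$,
\begin{equation}\label{eq:lin}
\sfd^2(\lambda x,z)<\lambda(1-\lambda)(\Rb^2-|x|^2)\qquad\Longrightarrow\qquad\la\lambda x,z\ra=\lambda\la x,z\ra.
\end{equation}
\end{corollary}
\begin{proof}
We may assume $\lambda\in(0,1)$. Take $y$ as in Proposition \ref{prop:cos}. If $z$ is any $\lambda$-point from $\O$ to $x$, the right hand side of \eqref{eq:min} equals $|x|^2<\Rb^2$, which forces $z=y$.

The hypothesis in \eqref{eq:lin} says that the left hand side of \eqref{eq:min} is less than $\Rb^2$. In that case \eqref{eq:min} becomes
\[
\sfd^2(\lambda x,z)=\lambda\,\sfd^2(x,z)+(1-\lambda)|z|^2-\lambda(1-\lambda)|x|^2,
\]
which is the conclusion, since $|\lambda x|=\lambda|x|$.
\end{proof}

The heat flow plays no further role.

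\subsection{Dilations: effect on the measure and on the distance}

Define $\F_\lambda:B_\Rb\to\X$ by $\F_\lambda(x):=\lambda x$. Uniqueness of $\lambda$-points gives $\F_\lambda\circ\F_\mu=\F_{\lambda\mu}$ and, since $\X$ is proper, the continuity of $\F_\lambda$.

\begin{proposition}\label{prop:dil}
For every $\lambda\in(0,1)$ the following holds.
\begin{itemize}
\item[i)] $\F_\lambda$ is a homeomorphism of $B_\Rb$ onto $B_{\lambda\Rb}$ which locally multiplies distances by $\lambda$, and $\mm(\F_\lambda(A))=\lambda^N\mm(A)$ for every Borel set $A\subset B_\Rb$.
\item[ii)] For all $x,z\in\bar B_{\Rb/2}$ we have $\sfd(\lambda x,\lambda z)=\lambda\,\sfd(x,z)$ and $\la\lambda x,z\ra=\lambda\la x,z\ra$.
\end{itemize}
\end{proposition}
\begin{proof}
{\bf (i)} We claim that for every $\rho\in(0,\Rb)$ and $\lambda\in(0,1)$ there is $\delta>0$ such that
\begin{equation}\label{eq:hom}
x,z\in\bar B_\rho,\quad\sfd(\lambda x,\lambda z)<\delta\qquad\Longrightarrow\qquad\sfd(\lambda x,\lambda z)=\lambda\,\sfd(x,z).
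\end{equation}
For fixed $\rho$, the set of $\lambda$ for which such a $\delta$ exists is closed under products. We may therefore assume $\lambda>\rho^2/\Rb^2$, which allows us to choose $\delta>0$ with
\[
\big(\delta+(1-\lambda)\rho\big)^2<\lambda(1-\lambda)(\Rb^2-\rho^2).
\]
For $x,z$ as in \eqref{eq:hom}, both $\sfd(\lambda x,\lambda z)$ and $\sfd(\lambda z,x)$ are less than $\delta+(1-\lambda)\rho$. So \eqref{eq:lin} applies twice and gives $\la\lambda x,\lambda z\ra=\lambda\la x,\lambda z\ra=\lambda^2\la x,z\ra$. This proves the claim.

By \eqref{eq:hom} and the identity $|\lambda x|=\lambda|x|$, the map $\F_\lambda$ is a homeomorphism onto its image and locally multiplies distances by $\lambda$. The image is relatively closed in $B_{\lambda\Rb}$, because $\X$ is proper.

From \eqref{eq:BM} with $A_0=\{\O\}$ and inner regularity we get $\mm(\F_\lambda(A))\geq\lambda^N\mm(A)$ for every Borel $A\subset B_\Rb$. Using this for $A$ and for $B_\Rb\setminus A$, and then Lemma \ref{le:vol}, we find
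\[
\lambda^N\mm(B_\Rb)\leq\mm(\F_\lambda(A))+\mm(\F_\lambda(B_\Rb\setminus A))\leq\mm(B_{\lambda\Rb})=\lambda^N\mm(B_\Rb).
\]
So equality holds throughout. In particular the image of $\F_\lambda$ has full measure in $B_{\lambda\Rb}$. Being dense and relatively closed, it is all of $B_{\lambda\Rb}$.

\medskip\noindent{\bf (ii)} By (i), $\F_\lambda$ multiplies lengths of curves by $\lambda$ and its inverse divides them by $\lambda$. If $x,z\in B_{\Rb/2}$, geodesics from $x$ to $z$ lie in $B_\Rb$, and geodesics from $\lambda x$ to $\lambda z$ lie in $B_{\lambda\Rb}$. This proves the first identity, which extends to the closed ball by continuity.

For the second, take $\mu>0$ so small that \eqref{eq:lin} applies to the pair $\mu x,\mu z$. Then, by the first identity with $\mu$ in place of $\lambda$,
\[
\mu^2\la\lambda x,z\ra=\la\lambda\mu x,\mu z\ra=\lambda\la\mu x,\mu z\ra=\lambda\mu^2\la x,z\ra.\qedhere
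\]
\end{proof}

\subsection{The sphere $\Z$ and the cone $\Y$ built over it}

The sphere $\Z=\{|x|=\Rb/2\}$ is compact. It is not empty, because $\X$ is geodesic and $\mm(B_\Rb)>\mm(B_{\Rb/2})$. For $\xi,\eta\in\Z$ define $\sfd_\Z(\xi,\eta)\in[0,\pi]$ by
\[
\cos\sfd_\Z(\xi,\eta):=\frac{\la\xi,\eta\ra}{|\xi||\eta|},\qquad\text{that is}\qquad\sfd(\xi,\eta)=\Rb\sin\frac{\sfd_\Z(\xi,\eta)}2.
\]
We shall see below that in case (3) this is the distance named in Theorem \ref{thm:main}. Proposition \ref{prop:dil}(ii) gives $\la\lambda\xi,\mu\eta\ra=\lambda\mu\la\xi,\eta\ra$ for $\lambda,\mu\in[0,1]$. Equivalently, putting $\T_0(\xi,s):=\frac{2s}\Rb\xi$, we have
\begin{equation}\label{eq:law}
\sfd^2\big(\T_0(\xi,s),\T_0(\eta,t)\big)=s^2+t^2-2st\cos\sfd_\Z(\xi,\eta),\qquad\forall s,t\in[0,\Rb/2].
\end{equation}
Thus $\sfd_\Z(\xi,\eta)$ is the Alexandrov angle at $\O$ between the geodesics to $\xi$ and to $\eta$. Such angles satisfy the triangle inequality in any metric space \cite[Proposition I.1.14]{BH}. So $\sfd_\Z$ is a distance, and it induces the same topology as $\sfd$. Let $(\Y,\sfd_\Y)$ be the cone over $(\Z,\sfd_\Z)$, and let $c$ be as in Theorem \ref{thm:main}.

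\begin{proposition}\label{prop:cone}
There are a probability measure $\mm_\Z$ of full support on $\Z$ and a homeomorphism $\T:B_\Rb(\O_\Y)\to B_\Rb$ with the following properties. The map $\T$ is a local isometry, it sends $\O_\Y$ to $\O$ and $\mm_\Y=c\,s^{N-1}\d s\otimes\mm_\Z$ to $\mm$, and it restricts to an isometry of $\bar B_{\Rb/2}(\O_\Y)$ onto $\bar B_{\Rb/2}$. Moreover, $(\Y,\sfd_\Y,\mm_\Y)$ is an $\RCD^*(0,N)$ space.
\end{proposition}
\begin{proof}
By \eqref{eq:law}, the map $\T_0:\bar B_{\Rb/2}(\O_\Y)\to\bar B_{\Rb/2}$ preserves distances. It is onto: if $0<|x|<\Rb/2$ and $\lambda:=2|x|/\Rb$, then $\F_\lambda^{-1}(x)$ exists by Proposition \ref{prop:dil}(i) and lies in $\Z$. Define
\[
\T(\xi,s):=\F_{1/2}^{-1}\big(\T_0(\xi,s/2)\big),\qquad s\in[0,\Rb).
\]
By Proposition \ref{prop:dil}(i), this is a homeomorphism onto $B_\Rb$ and a local isometry. It extends $\T_0$ and satisfies $\T(\xi,\lambda s)=\F_\lambda(\T(\xi,s))$.

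For a Borel set $E\subset\Z$ put $\mm_\Z(E):=\mm\big(\T(E\times(0,\Rb))\big)/\mm(B_\Rb)$. This measure has full support, and it has mass one because $\mm(\{\O\})=0$ by Lemma \ref{le:vol}. Proposition \ref{prop:dil}(i) gives, for $s\in(0,\Rb]$,
\[
\mm\big(\T(E\times(0,s))\big)=(s/\Rb)^N\mm(B_\Rb)\,\mm_\Z(E)=\mm_\Y\big(E\times(0,s)\big).
\]
These sets form a $\pi$-system generating the Borel subsets of $\Z\times(0,\Rb)$, so $\T$ preserves the measures.

Finally, $(\Y,\sfd_\Y/\eps,\mm_\Y/\eps^N)$ is isomorphic to $\Y$ by a dilation. Hence the ball of radius $\Rb/(2\eps)$ about $\O$ in $(\X,\sfd/\eps,\mm/\eps^N)$ is isomorphic to the ball of the same radius about $\O_\Y$ in $\Y$. So $\Y$ is the pointed measured Gromov--Hausdorff limit of these $\RCD^*(0,N)$ spaces as $\eps\downarrow0$, and it is $\RCD^*(0,N)$.
\end{proof}

\subsection{The three cases and conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
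In each case the required local isometry is $\T^{-1}$. What is left is to describe $\Z$ and, in the first two cases, the part of $\X$ outside $B_\Rb$. Since $\Y$ is geodesic, points of $\Z$ at distance less than $\pi$ are joined by a geodesic of $(\Z,\sfd_\Z)$.

\medskip\noindent{\bf At least three points.} We check that $(\Z,\sfd_\Z)$ is geodesic. Suppose that $\xi,\eta$ are not joined by a geodesic. By the Arzel\`a--Ascoli theorem they have open neighbourhoods $W,W'$ with $\sfd_\Z=\pi$ on $W\times W'$. On the open set $W\times(0,\infty)\subset\Y$, the distance from $(\eta',1)$ does not depend on $\eta'\in W'$. Lemma \ref{le:equi}, applied to $\Y$, gives $W'=\{\eta\}$. Since $\eta$ is isolated, every $\zeta\neq\eta$ is at distance $\pi$ from it. Then on the open set $\{\eta\}\times(0,\infty)$ the distance from $(\zeta,1)$ does not depend on $\zeta\neq\eta$. By the same lemma $\Z$ has only two points, a contradiction.

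The relation $\sfd=\Rb\sin(\sfd_\Z/2)$ shows that curves in $\Z$ have the same length for $\sfd$ and for $\frac\Rb2\sfd_\Z$. Hence $\sfd_\Z$ is $2/\Rb$ times the induced length distance. The diameter of $\Z$ is at most $\pi$ by construction. By Proposition \ref{prop:cone} and Ketterer's theorem, $N\geq2$ and $(\Z,\sfd_\Z,\mm_\Z)$ is $\RCD^*(N-2,N-1)$. This proves (3).

\medskip\noindent{\bf At most two points.} For $\xi\in\Z$ let $A_\xi$ be the union of all the geodesics which start at $\O$ and pass through $\xi$. It consists of the unique geodesic $[\O,\xi]$ and of the points $q$ with $|q|=\Rb/2+\sfd(\xi,q)$, so it is closed. The sets $A_\xi$ cover $\X$.

Since $\Z$ is finite, $I:=\T(\{\xi\}\times(0,\Rb/2))$ is open in $\X$. If $q\in A_\xi$ and $|q|>\Rb/2$, then $\sfd(x,q)=|q|-|x|$ for all $x\in I$. By Lemma \ref{le:equi}, the function $|\cdot|$ is therefore injective on $A_\xi$. Consequently, given two points of $A_\xi$, the one closer to $\O$ lies on a geodesic from $\O$ to the other. So $|\cdot|$ is an isometry of $A_\xi$ onto a closed interval with left endpoint $0$.

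If $\Z=\{\xi\}$, then $\X=A_\xi$, and (1) follows from Proposition \ref{prop:cone}.

If $\Z=\{\xi,\eta\}$, then $\sfd_\Z(\xi,\eta)=\pi$. So $\Y=\R$, and $\mm_\Y$ has density $c_\pm|s|^{N-1}$ on the two half-lines, with $c_\pm>0$ and $c_++c_-=c$. By \eqref{eq:BM} on $\Y$, the positive function $s\mapsto\mm_\Y([s,s+1])^{1/N}$ is concave on $\R$, hence constant. This forces $N=1$ and $c_+=c_-=c/2$.

Now let $q\neq\O$ belong to $A_\xi\cap A_\eta$, so that $|q|>\Rb/2$. Any $x$ with $|x|>|q|$ lies in one of the two sets, and so $|x|=|q|+\sfd(q,x)$. Concatenating geodesics at $q$, we see that $x$ lies in both. Thus $\sfd(\cdot,\xi)=\sfd(\cdot,\eta)$ on the open set $\{|x|>|q|\}$, which must be empty by Lemma \ref{le:equi}. In other words, the closed intervals $A_\xi$ and $A_\eta$ meet only at $\O$ and possibly at their common far endpoint. Every curve from one to the other passes through their intersection, and $\X$ is geodesic. Therefore $\X$ is an interval or a circle, which proves (2).
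\end{proof}

\section{Variants}

Suppose that $\mm(B_s)=\omega s^N$ for all $s>0$. Then $\Theta$ is constant, so the continuous non-negative function $\Def_\eps$ vanishes identically by \eqref{eq:mass}. Proposition \ref{prop:deficit} then shows that the Euclidean identity \eqref{eq:bridge} holds exactly, for all $x,z\in\X$. In this case Lemma \ref{le:vol} and the averaging in Proposition \ref{prop:cos} are not needed: Varadhan's formula applied to \eqref{eq:bridge} gives at once $\la\lambda x,z\ra=\lambda\la x,z\ra$ on the whole space.

The last section of \cite{DPG} sketches versions of Theorem \ref{thm:main} for $K\neq0$ and for annuli. Our argument relies on the explicit Gaussian $g_t$ and on the volume of balls all the way down to $\O$, and we make no claim about those versions.

\end{document}
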